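\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\fa}{\mathfrak a}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\MJ}{\widehat{\mathbb J}^{\mathrm{cusp}}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

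\begin{document}

\title[Maass-Jacobi forms and binary quadratic forms]
{Maass-Jacobi forms of weight one and binary quadratic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bringmann, Duncan, and Rolen showed that the semi-holomorphic Maass-Jacobi forms of weight one and index two occurring in Mathieu moonshine are determined by their principal parts. We decide when such a characterization holds for every index, every level, and every congruence multiplier system that is trivial at the infinite cusp. In all cases we compute the dimension of the space of forms with given principal parts, as a count of binary quadratic forms. This is achieved by constructing an explicit basis of theta series for the holomorphic Jacobi forms of weight one.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Moonshine attaches automorphic forms to the elements of a finite group, and one expects these forms to be singled out by their behavior at the cusps. For the monster this is the genus zero property of Conway and Norton \cite{CN}. For the Mathieu group $M_{24}$ the story began in 2010, when Eguchi, Ooguri, and Tachikawa \cite{EOT} recognized degrees of representations of $M_{24}$ in the mock modular form
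\[
H(\tau)=2q^{-\frac18}\left(-1+45q+231q^2+770q^3+\cdots\right).
\]
Here and below $e(x):=e^{2\pi ix}$, $q:=e(\tau)$, and $\zeta:=e(z)$. This function belongs to a family $H_g$, indexed by $g\in M_{24}$, which Gannon \cite{Ga} realized as graded traces and which Cheng and Duncan \cite{CD} identified with Rademacher sums.

Bringmann, Duncan, and Rolen \cite{BDR} combined the completions $\widehat H_g$ with the theta functions
\[
\theta_{m,r}(\tau;z):=\sum_{n\equiv r\ (2m)}q^{\frac{n^2}{4m}}\zeta^n,\qquad \vartheta:=\theta_{2,1}-\theta_{2,-1}.
\]
The product $\phi_g:=-\widehat H_g\vartheta$ is a semi-holomorphic Maass-Jacobi form of weight one and index two. Its level $N$ is the order of $g$, and its multiplier is $\rho_{N|h}\sm abcd:=e(-\frac{cd}{Nh})$ for some $h\mid(N,24)$. The main theorem of \cite{BDR} says that no other form of this level and multiplier has principal part $2q^{-1/8}\vartheta$ at $\infty$ and principal part zero at the other cusps. (As in the proof given there, Maass-Jacobi forms are always understood to have cuspidal shadow.)

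The obstruction to a theorem of this kind, in index $m$, level $N$, and multiplier $\sigma$, is the space $J_{\sigma,1,m}(N)$ of holomorphic Jacobi forms of weight one. We omit $\sigma$ when it is trivial. Skoruppa \cite{Sk1} proved that $J_{1,m}(1)=0$, and Ibukiyama and Skoruppa \cite{IS} extended this to squarefree levels prime to $m$. Cheng, Duncan, and Harvey \cite{CDH2} exhibited nonzero spaces. They also showed that the obstruction vanishes for all the forms of umbral moonshine \cite{CDH1}, apart from two classes attached to the root system $A_8^3$. The strongest general results known to us are those of Li and Wang \cite{LW}, which concern the trivial multiplier. They found all $N$ such that $J_{1,m}(N)=0$ for every $m$, and they computed $\dim J_{1,m}(N)$ when $m$ is squarefree or prime to $N$.

In this paper we remove the restrictions on $m$ and $N$, and we allow every \emph{congruence multiplier} of level $N$. By this we mean a character $\sigma$ of $\Gamma_0(N)$ which is trivial on a congruence subgroup and on $T:=\sm1101$. The last condition is forced as soon as the principal part at $\infty$ is a nonzero series in integral powers of $q$. By Lemma \ref{lem:mult}, we have
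\begin{equation}\label{eq:sigma}
\sigma\sm abcd=\chi(d)\,e\left(\frac{\kappa cd}{Nh}\right),
\end{equation}
where $h\mid24$, $(\kappa,h)=1$, and $\chi$ is a primitive Dirichlet character. We call $\sigma$ \emph{exceptional} if $h\nmid N$.

The answer is a count of positive definite integral forms $Q(x,y)=ax^2+bxy+cy^2$, written $Q=[a,b,c]$. For such a form put
\[
C:=\gcd(a,b,c),\qquad \Delta:=b^2-4ac=DF^2,
\]
with $D$ a fundamental discriminant and $F\ge1$. Let $\psi$ be the primitive character which induces $\chi\cdot\left(\frac D\cdot\right)$, and let $f$ be its conductor. We denote by $\cQ=\cQ_{\sigma,m}(N)$ the set of $Q$ with the following properties.
\begin{enumerate}
\item[(i)] The quotient $m/a$ is the square of an integer, and $-a<b\le a$.
\item[(ii)] The form $\frac{Nh}{|\Delta|}Q$ has integer coefficients, and $\frac{Nh}{|\Delta|}Q(x,y)\equiv\kappa\pmod h$ for some $x,y\in\Z$.
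\item[(iii)] We have $f\mid F$.
\item[(iv)] For each prime $p\mid C$, we have $p^2\nmid C$ if $p\mid DF/f$, and $\left(\frac Dp\right)=1$ if $p\nmid DF/f$.
\end{enumerate}
This set is finite, since $\Delta\mid mNh$. Put $w(Q):=2^\omega$, where $\omega$ is the number of primes dividing $C$ but not $DF/f$, the prime $2$ being left out if $\sigma$ is exceptional. If $\chi=1$, then (iii) and (iv) just say that $D\mid F$ and that $C$ is squarefree, and $w(Q)=1$.

We also need a sign. If $w(Q)=1$ and $b\in\{0,a\}$, pick $x,y$ as in (ii) with $Q(x,y)/C$ prime to $f$, and pick $t\in\Z$ such that
\begin{equation}\label{eq:t}
C^{-1}Q\left((t+1)x+\tfrac bay,\ (t-1)y\right)\equiv0\pmod{p^{2\ord_p(f)-1}}\qquad\text{for all primes }p\mid f.
\end{equation}
We shall see that this is possible and that $\varepsilon(Q):=\psi(t)$ is $\pm1$, independently of the choices. For all other $Q\in\cQ$ put $\varepsilon(Q):=0$.

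\begin{theorem}\label{thm:main}
Let $m$ and $N$ be positive integers, let $\sigma$ be a congruence multiplier of level $N$, and let $\phi$ be a semi-holomorphic Maass-Jacobi form of weight one, index $m$, level $N$, and multiplier $\sigma$. The forms of this type which have the same principal parts as $\phi$ at all cusps make up the affine space $\phi+J_{\sigma,1,m}(N)$, and
\begin{equation}\label{eq:dim}
\dim J_{\sigma,1,m}(N)=\frac12\sum_{Q\in\cQ_{\sigma,m}(N)}\big(w(Q)+\varepsilon(Q)\big).
\end{equation}
In particular, $\phi$ is characterized by its principal parts if and only if $\varepsilon(Q)=-1$ for every $Q\in\cQ_{\sigma,m}(N)$.
\end{theorem}

Formula \eqref{eq:dim} counts an explicit basis (Theorem \ref{thm:basis}), which is an analogue for Jacobi forms of the Serre--Stark basis in weight $1/2$ \cite{SS}. A simple case outside the range of the formulas in \cite{LW} is
\begin{equation}\label{eq:example}
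\dim J_{1,p^{2k}}\left(p^{2k}\right)=\frac{p^k-1}{p-1}\qquad\text{for primes }p\equiv3\pmod4.
\end{equation}
We also show that the Maass-Jacobi Poincar\'e series of weight one exist in all cases, and we locate them within the affine spaces of Theorem \ref{thm:main} (Corollary \ref{cor:poincare}).

In index two we obtain the exact range of validity of the characterization in \cite{BDR}. Recall that a positive integer is \emph{powerful} if it is divisible by the square of each of its prime factors.

\begin{theorem}\label{thm:two}
Let $\sigma$ be a congruence multiplier of level $N$ with $\sigma(-I)=1$. Consider the semi-holomorphic Maass-Jacobi forms of weight one, index two, level $N$, and multiplier $\sigma$ whose principal part is $2q^{-1/8}\vartheta$ at $\infty$ and zero at the other cusps.
\begin{enumerate}
\item If $\sigma=\rho_{N|h}$ with $h\mid(N,24)$, they form an affine space whose dimension is the number of powerful divisors $\ell$ of $Nh$ with
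\[
\ell\equiv7\pmod 8,\qquad Nh/\ell\equiv1\pmod h.
\]
In particular, there is exactly one such form if $h$ is even or $N<343$, and there are infinitely many if $N=343$.
\item If $N\le27$, there is exactly one such form, unless $(N,h,\kappa,\chi)$ is
\[
\left(14,4,-1,\left(\tfrac{28}\cdot\right)\right)\qquad\text{or}\qquad\left(21,3,-1,\left(\tfrac{21}\cdot\right)\right).
\]
In these two cases the form is unique up to adding a multiple of $\eta(14\tau)^2\eta(7\tau)^{-1}\vartheta$ or of $\eta(21\tau)\vartheta$, respectively, where $\eta$ is Dedekind's function.
\end{enumerate}
\end{theorem}

The elements of $M_{24}$ have order at most $23$, so either part gives the main theorem of \cite{BDR}, and no machine computation is needed. For $h=1$ the dimension in part (1) is already covered by \cite{LW}. The congruence hypothesis cannot be dropped, since without it uniqueness fails at level $12$ (Proposition \ref{prop:noncong}).

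Our starting point is Skoruppa's idea \cite{Sk1,Sk2} of using the Serre--Stark theorem to turn Jacobi forms of weight one into invariants of Weil representations, which can be studied prime by prime. The same idea underlies \cite{IS,CDH2,LW}, and the use of isotropic subgroups to generate invariants of the full modular group is explained in \cite{Sk2}. The new ingredient is a direct sum decomposition of a space of Schwartz functions on a quadratic algebra over $\Q_p$, indexed by binary lattices. It is compatible with the conditions coming from the index, the level, and the multiplier simultaneously, and it treats $p=2$ together with the odd primes.

We proceed as follows. Definitions are collected in \S\ref{sec:jac}, where we also describe the congruence multipliers. The local decomposition is proved in \S\ref{sec:local}, and the Poincar\'e series are constructed in \S\ref{sec:poincare}. In \S\ref{sec:theta} we assemble the local results into a basis of $J_{\sigma,1,m}(N)$. Theorems \ref{thm:main} and \ref{thm:two} are deduced in \S\ref{sec:proofs}.

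\section{Jacobi forms, Maass-Jacobi forms, and multiplier systems}\label{sec:jac}

Throughout we write $\tau=u+iv$, $S:=\sm0{-1}10$, and $U:=\sm1011=ST^{-1}S^{-1}$.

\subsection{Jacobi forms}
In weight one and index $m$, the Jacobi group acts on functions on $\HH\times\C$ by
\begin{align*}
\phi|\sm abcd(\tau;z)&:=(c\tau+d)^{-1}e\left(-\frac{mcz^2}{c\tau+d}\right)\phi\left(\frac{a\tau+b}{c\tau+d};\frac z{c\tau+d}\right),\\
\phi|[\lambda,\mu](\tau;z)&:=q^{m\lambda^2}\zeta^{2m\lambda}\phi(\tau;z+\lambda\tau+\mu)\qquad(\lambda,\mu\in\Z).
\end{align*}
A \emph{multiplier} of level $N$ is a character $\sigma$ of $\Gamma_0(N)$ of finite order with $\sigma(T)=1$. We say that a smooth function $\phi$, holomorphic in $z$, \emph{transforms with} $\sigma$ if it is fixed by all $[\lambda,\mu]$ and $\sigma(\gamma)\phi|\gamma=\phi$ for $\gamma\in\Gamma_0(N)$. This is the convention of \cite{BDR}. Such a function has a theta decomposition $\phi=\sum_{r\,(2m)}H_r(\tau)\theta_{m,r}$, and so does $\phi|\gamma$ for each $\gamma\in\SL_2(\Z)$. The vector $(H_r)$ transforms in weight $1/2$ with a unitary multiplier system \cite[\S5]{EZ}. The space $J_{\sigma,1,m}(N)$ consists of the holomorphic $\phi$ which transform with $\sigma$ and for which the theta coefficients of every $\phi|\gamma$ are bounded as $v\to\infty$.

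\subsection{Maass-Jacobi forms}
Let $\Delta_{1/2}:=-4v^2\partial_\tau\partial_{\overline\tau}+iv\partial_{\overline\tau}$ act on $\phi$ through its theta coefficients. Since the $\theta_{m,r}$ satisfy the heat equation, the Casimir operator of \cite{BR,BDR} acts on $\phi$ as $-2\Delta_{1/2}$. We may therefore phrase the definition as follows.

\begin{definition}
The space $\MJ_{\sigma,1,m}(N)$ of \emph{semi-holomorphic Maass-Jacobi forms} (with cuspidal shadow) consists of the $\phi$ which transform with $\sigma$, are annihilated by $\Delta_{1/2}$, and have the property that each theta coefficient of each $\phi|\gamma$, for $\gamma\in\SL_2(\Z)$, has an expansion
\begin{equation}\label{eq:expansion}
\sum_{n\gg-\infty}c^+(n)q^n+\sum_{n<0}c^-(n)\Gamma\left(\tfrac12,4\pi|n|v\right)q^n.
\end{equation}
Here $n$ runs over rational numbers with bounded denominator. The terms $c^+(n)q^n\theta_{m,r}$ with $n<0$ make up the \emph{principal part} of $\phi$ at the cusp $\gamma\infty$.
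\end{definition}

The next lemma is well known (see \cite[Proposition 3.5]{BF} and \cite[\S5]{BDR}).

\begin{lemma}\label{lem:stokes}
An element of $\MJ_{\sigma,1,m}(N)$ has vanishing principal parts at all cusps if and only if it lies in $J_{\sigma,1,m}(N)$.
\end{lemma}

\begin{proof}
Suppose that the principal parts vanish. The functions $v^{1/2}\overline{\partial_{\overline\tau}H_r}$ are holomorphic, and the differential form $\sum_rH_r\,v^{1/2}\overline{\partial_{\overline\tau}H_r}\,d\tau$ is invariant under $\Gamma_0(N)$. It decays exponentially at the cusps by \eqref{eq:expansion}. Its exterior derivative is $2iv^{1/2}\sum_r|\partial_{\overline\tau}H_r|^2\,du\wedge dv$, so Stokes' theorem shows that the $H_r$ are holomorphic. The converse is clear.
\end{proof}

\subsection{Congruence multipliers}

\begin{lemma}\label{lem:mult}
Every congruence multiplier of level $N$ has the form \eqref{eq:sigma}. Let $N_\chi$ be the conductor of $\chi$, let $p$ be a prime, and put $\nu:=\ord_pN$ and $\mu:=\ord_ph$. Then either
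\begin{enumerate}
\item[(a)] $\mu\le\nu$ and $\ord_pN_\chi\le\nu$, or
\item[(b)] $p=2$, $\nu\in\{1,2\}$, and $\mu=\ord_2N_\chi=\nu+1$.
\end{enumerate}
Thus $\sigma$ is exceptional exactly when {\rm(b)} holds for $p=2$.
\end{lemma}

\begin{proof}
The character $\sigma$ extends to a continuous character $\prod_p\sigma_p$ of the closure of $\Gamma_0(N)$ in $\prod_p\SL_2(\Z_p)$. If $p\nmid N$ then $\sigma_p=1$, because conjugates of the matrices $T^b$ generate $\SL_2(\Z_p)$. If $p\mid N$, we use the factorization
\begin{equation}\label{eq:iwahori}
\sm abcd=T^{b/d}A_dU^{c/d},\qquad A_d:=\sm{1/d}00d.
\end{equation}
Put $\chi_p(d):=\sigma_p(A_d)$ and $\lambda(c):=\sigma_p(U^c)$, and let $p^\mu$ be the order of the character $\lambda$ of $p^\nu\Z_p$. From $A_dU^cA_d^{-1}=U^{d^2c}$ we get $d^2\equiv1\pmod{p^\mu}$ for all units $d$. Hence $p^\mu\mid24$ and $\sigma_p\sm abcd=\chi_p(d)\lambda(cd)$, which gives \eqref{eq:sigma}.

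Applying this formula to $U^cT^b$ yields $\chi_p(1+bc)=\lambda(-bc^2)$ for $b\in\Z_p$ and $c\in p^\nu\Z_p$. If $\mu\le\nu$, then (a) follows. If $\mu>\nu$, then $p=2$. Comparing $(b,c)=(2,2^\nu)$ with $(1,2^{\nu+1})$ gives $\lambda(2^{2\nu+1})=1$. So $\mu=\nu+1\le3$ and $\chi_2(1+2^\nu b)=(-1)^b$, which is (b).
\end{proof}

\section{Binary lattices over $\Z_p$}\label{sec:local}

In this section we fix $m$, $N$, a congruence multiplier $\sigma$, an imaginary quadratic field $K$ of discriminant $D$, and a prime $p$. We write $\ord:=\ord_p$ and $\delta:=\ord D$, and keep the notation $\nu,\mu$ of Lemma \ref{lem:mult}. Let $\psi_p$ be the $p$-component of $\chi\cdot\left(\frac D\cdot\right)$, viewed as a character of $\Z_p^\times$, and let $p^n$ be its conductor.

We equip $K$ and $V:=K\otimes\Q_p$ with the quadratic and bilinear forms
\[
Q_m(x):=\Nm(x)/m,\qquad B(x,y):=\Tr(x\overline y)/m.
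\]
Note that $Q_m(m)=m$ and $B(x,m)=\Tr x$. Dual lattices $L^\#$ and Fourier transforms $\widehat\Phi$ are taken with respect to $B$. Let $\cS(V)$ be the space of locally constant functions of compact support, and set
\begin{align*}
\cH&:=\big\{\Phi\in\cS(V):\ \Phi(dx)=\psi_p(d)\Phi(x)\text{ for }d\in\Z_p^\times,\ \ Q_m(\operatorname{supp}\widehat\Phi)\subset\Z_p\big\},\\
\Sigma&:=\{x\in V:\ \Tr x\in\Z_p,\ \ NhQ_m(x)\in\kappa+h\Z_p\},\\
W_p&:=\{\Phi\in\cH:\ \operatorname{supp}\Phi\subset\Sigma\}.
\end{align*}
Our goal is a basis of $W_p$.

\subsection{Functions attached to lattices}
Let $\cO$ be the maximal order of $V$, let $\cO_j:=\Z_p+p^j\cO$, and put $l(x):=-\ord Q_m(x)$. If $p$ splits we write $x=(x_1,x_2)\in V=\Q_p^2$. If $p$ ramifies we denote the maximal ideal of $\cO$ by $\mathfrak p$.

Let $L\subset V$ be an even lattice, meaning that $Q_m(L)\subset\Z_p$. Choose $\alpha\in L$ with $k:=\ord Q_m(\alpha)$ minimal. Then $\alpha^{-1}L$ contains $1$ and has integral norms, hence integral traces. So $L=\alpha\cO_j$ for some $j\ge0$. The form $Q_m$ on $L$ has content $p^k$ and discriminant $p^{2j+2k}D$, up to units. Therefore
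\[
L^\#=\big(p^{j+k}\sqrt D\big)^{-1}L=\beta\cO_j,\qquad\text{where}\quad l(\beta)=2j+k+\delta=:l_L.
\]
The maximum of $l(x)$ on $L^\#$ is $l_L$, and it is attained exactly on $L^*:=\beta\cO_j^\times$. Any element of $L^*$ can serve as $\beta$. If $\cO_j$ is a local ring, then $L^*$ spans $L^\#$.

We attach to $L$ a space $\cH(L)$ of functions supported on $L^\#$, which does not depend on $\beta$.

\emph{Type I.} Suppose that $k\le1$. Put $\fa:=p^j\cO$ if $\delta=0$, and $\fa:=\mathfrak p^{2j+k}$ if $\delta>0$, so that $\cO_j=\Z_p+\fa$. We say that $L$ has type I if $\fa\cap\Z_p\subset p^n\Z_p$. This means $n\le j$ if $\delta=0$, and $n\le j+k$ if $\delta>0$. Then $\cH(L)$ is spanned by the function which equals $\psi_p(d)$ on $\beta(d+\fa)$ for $d\in\Z_p^\times$, and vanishes elsewhere.

\emph{Type II.} We say that $L$ has type II if $p$ splits, $k\ge1$, and $j+k=n$. Then $\cH(L)$ is spanned by the two functions
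\[
\Phi_1(\beta\xi):=\psi_p(\xi_1),\qquad\Phi_2(\beta\xi):=\psi_p(\xi_2)\qquad(\xi\in\cO_j),
\]
where $\psi_p$ is extended by zero to $\Z_p$. They are linearly independent on $L^*$, since $j<n$.

In both cases restriction to $L^*$ is injective on $\cH(L)$. The functions just defined have support exactly $L^*$, unless $L$ has type I with $\fa=\cO$ or type II with $j=0$. We call such lattices \emph{shallow}. A shallow lattice satisfies
\begin{equation}\label{eq:shallow}
l_L\le\max(1,\ord N_\chi).
\end{equation}
Indeed, in type I we have $n=0$, and either $l_L=k\le1$ or $l_L=\delta=\ord N_\chi$. In type II we have $l_L=n=\ord N_\chi$.

\begin{proposition}\label{prop:H}
As $L$ runs over the lattices of types I and II, the sets $L^*$ are pairwise disjoint, and $\cH=\bigoplus_L\cH(L)$.
\end{proposition}

\begin{proof}
First suppose that $V$ is a field. Then $M:=\{x:Q_m(x)\in\Z_p\}$ is a fractional ideal, and the condition on $\widehat\Phi$ says that $\Phi$ is $M^\#$-periodic. Hence $\cH$ has one basis vector for each orbit of $\Z_p^\times$ on $V/M^\#$ whose stabilizer lies in $\ker\psi_p$. The ideal $M^\#$ is the unique one whose generators $x$ have $l(x)\in\{0,1\}$ if $\delta=0$, and $l(x)=\delta$ if $\delta>0$. It follows that $\beta\fa=M^\#$ for every even $L$ with $k\le1$. The zero orbit corresponds to $L=M$. If $\beta\notin M^\#$, write $l(\beta)-\delta=2j+k$ with $k\in\{0,1\}$. The dual $L$ of $\beta\cO_j$ is then the only even lattice with $k\le1$ and $\beta\in L^*$. The orbit of $\beta+M^\#$ covers $\beta(\Z_p^\times+\fa)=L^*$, and its stabilizer is $\Z_p^\times\cap(1+\fa)$. This lies in $\ker\psi_p$ exactly when $L$ has type I, which proves the proposition in this case.

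Now suppose that $p$ splits. We extend the nontrivial characters of $\Z_p^\times$ to $\Z_p$ by zero, and the trivial character by one. Let $\beta$ run over pairs of integral powers of $p$, and let $\lambda=(\lambda_1,\lambda_2)$ run over pairs of characters, with conductors $p^{n_1},p^{n_2}$. The functions supported on $\beta\cO$ and given there by
\[
\Phi_{\beta,\lambda}(\beta\xi):=\lambda_1(\xi_1)\lambda_2(\xi_2)
\]
form a basis of $\cS(V)$. A linear combination of them is supported on $\{x: l(x)\le0\}$ if and only if all $\beta$ that occur have $l(\beta)\le0$. To see this, take an occurring $\beta$ with $l(\beta)$ maximal and restrict to $\beta\cO^\times$. Only the terms belonging to this $\beta$ survive, and they are distinct characters of $\cO^\times$.

By the evaluation of Gauss sums, $\widehat\Phi_{\beta,\lambda}$ is a nonzero multiple of $\Phi_{\beta',(\overline\lambda_2,\overline\lambda_1)}$, where $l(\beta')=n_1+n_2-l(\beta)$. So $\cH$ has the basis
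\begin{equation}\label{eq:charbasis}
\Phi_{\beta,\lambda}\qquad\text{with}\quad\lambda_1\lambda_2=\psi_p,\quad n_1+n_2\le l(\beta).
\end{equation}
Fix $\beta$ and put $l:=l(\beta)$. There are no such $\lambda$ if $l<n$. For $l\ge n$ put $j:=\min(\lfloor l/2\rfloor,l-n)$. The maximum of $n,n_1,n_2$ is attained at least twice. Hence, if $l\ge2n$, the inequality in \eqref{eq:charbasis} is equivalent to $n_2\le j$. If $l<2n$, it says that $n_1\le j$ or $n_2\le j$, and these alternatives exclude each other.

On the other hand, a lattice $L$ with $l_L=l$ has type I or II exactly when $l\ge n$ and its invariant $j$ is the number just defined. The type is I if $l\ge2n$, and II otherwise. In particular the sets $L^*$ are disjoint. If $j=0$, the functions \eqref{eq:charbasis} belonging to $\beta$ are the defining basis of $\cH(L)$, where $L^\#=\beta\cO$.

If $j\ge1$, we replace $\Phi_{\beta,\lambda}$ by its restriction to $\beta\cO^\times$. This changes nothing unless some $\lambda_i$ is trivial. If exactly one is trivial, it subtracts a function $\Phi_{\beta',\lambda}$ with $l(\beta')=l-1\ge n=n_1+n_2$. If both are trivial, it adds a combination of functions $\Phi_{\beta',\lambda}$ with $l>l(\beta')\ge l-2\ge0$. So we have made a unitriangular change of the basis \eqref{eq:charbasis}. The new functions on $\beta\cO^\times$ are $\psi_p(\xi_1)\lambda_0(\xi_2/\xi_1)$ and, if $l<2n$, also $\psi_p(\xi_2)\lambda_0(\xi_1/\xi_2)$, where $\lambda_0$ runs over the characters modulo $p^j$. The map $\xi\mapsto\xi_2/\xi_1$ identifies $\cO^\times/\cO_j^\times$ with $(\Z/p^j\Z)^\times$. Hence these functions are a basis of the direct sum of the $\cH(L)$ with $L^*\subset\beta\cO^\times$.
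\end{proof}

\subsection{Admissible lattices}
We call a lattice $L$ of type I or II \emph{admissible} if $m\in L$ and the set $NhQ_m(L^\#)$ is contained in $\Z_p$ and meets $\kappa+h\Z_p$. Note that $m\in L$ if and only if $\Tr(L^\#)\subset\Z_p$. We put $W_p(L):=W_p\cap\cH(L)$.

\begin{lemma}\label{lem:WL}
Let $L$ be admissible. If $p\mid h$, then $L$ is not shallow. We have $W_p(L)=\cH(L)$, except when $p=2$, $\sigma$ is exceptional, and $L$ has type II. In that case $n=\mu$, and $W_p(L)$ is spanned by $\Phi_1+\Phi_2$, provided $\beta$ is chosen in $\Sigma$.
\end{lemma}

\begin{proof}
If $p\nmid h$ then $L^\#\subset\Sigma$, and there is nothing to prove. Let $p\mid h$, so that $\nu,\mu\ge1$. Since $\kappa$ is a unit, we have $l_L=\nu+\mu$ and we can choose $\beta\in\Sigma$. Lemma \ref{lem:mult} gives $\ord N_\chi\le\max(\nu,\mu)<l_L$, so $L$ is not shallow by \eqref{eq:shallow}. Moreover
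\[
L^*\cap\Sigma=\{\beta\xi:\ \xi\in\cO_j^\times,\ \Nm\xi\equiv1\ (\mathrm{mod}\ p^\mu)\}.
\]
Put $\Delta_0:=p^{2j}D$. The norm form of $\cO_j$ is $x^2-\Delta_0y^2/4$ if $p$ is odd or $4\mid\Delta_0$. Hence $L^*\subset\Sigma$, and so $W_p(L)=\cH(L)$, in each of the following cases:
\begin{equation}\label{eq:genus}
p^\mu=2;\qquad p^\mu=3,\ 3\mid\Delta_0;\qquad p^\mu=4,\ \Delta_0\equiv0,12\ (\mathrm{mod}\ 16);\qquad p^\mu=8,\ 32\mid\Delta_0.
\end{equation}

Suppose that Lemma \ref{lem:mult}(a) holds. In type II we have $j=l_L-n\ge\mu$, so \eqref{eq:genus} applies. In type I we have $\ord\Delta_0=l_L-k\ge2\mu-1$, so \eqref{eq:genus} applies unless $p^\mu=4$ and $\ord\Delta_0=3$. This would force $\delta=3$, $j=0$, $k=1$, and $\nu=2$. Then $n\le1$ and so $\ord N_\chi=3>\nu$, which is impossible.

Suppose that Lemma \ref{lem:mult}(b) holds, so that $l_L=2\mu-1$ and $\mu=\ord N_\chi\in\{2,3\}$. If $\delta>0$, then $2j+k=2\mu-1-\delta\le3$, whence $n\le2$. This forces $\delta=\mu$. Thus either $\mu=2$ and $\Delta_0=D\equiv12\pmod{16}$, or $\mu=3$ and $\Delta_0=4D\equiv0\pmod{32}$. Again \eqref{eq:genus} applies. If $\delta=0$, then $n=\mu$ and $l_L<2n$, so $L$ has type II and $j=\mu-1$. For $\xi\in\cO_j^\times$ the class of $\xi_2/\xi_1\equiv\Nm\xi$ modulo $2^\mu$ is $1$ or $1+2^{\mu-1}$, and both occur. Hence $\Phi_2=\Phi_1$ on $L^*\cap\Sigma$, and $\Phi_2=-\Phi_1$ on the nonempty set $L^*\setminus\Sigma$. This gives the last claim.
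\end{proof}

\begin{proposition}\label{prop:W}
We have $W_p=\bigoplus_LW_p(L)$, where $L$ runs over the admissible lattices.
\end{proposition}

\begin{proof}
Write a nonzero $\Phi\in W_p$ as $\sum_L\Phi_L$, according to Proposition \ref{prop:H}. Among the $L$ with $\Phi_L\ne0$ choose one with $l_L$ maximal. Then $\Phi=\Phi_L$ on $L^*$, and this restriction is nonzero. It suffices to prove that $L$ is admissible. Indeed, we then have $\Phi_L\in W_p$, either because $L^\#\subset\Sigma$ (if $p\nmid h$) or because $\Phi_L$ is supported on $L^*$ (if $p\mid h$). So we may subtract $\Phi_L$ and use induction on the number of terms.

Choose $\beta\in L^*$ with $\Phi(\beta)\ne0$. Then $\beta\in\Sigma$, and this gives the condition on $NhQ_m(L^\#)$. It remains to show that the trace is integral on $L^\#$. If $L$ has type I and is not shallow, this holds because $L^*\subset\operatorname{supp}\Phi$ and $L^*$ spans $L^\#$. If $L$ is shallow and $V$ is a field, then $L=\{x:Q_m(x)\in\Z_p\}$ contains $m$.

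In the remaining cases $p$ splits, and we may assume that $\beta\notin\cO$. As $\beta_1+\beta_2\in\Z_p$, we have $\ord\beta_1=\ord\beta_2=-r<0$, and so $l_L\ge2r\ge2$. This excludes shallow lattices of type I. Thus $L$ has type II and $\Phi_L=c_1\Phi_1+c_2\Phi_2$. Since $l_L=n+j<2n$, we have $r<n$.

Let $j\ge1$. The set of points of $L^*$ with nonintegral trace is stable under multiplication by $(1,d)$ for $d\in1+p^{n-1}\Z_p$, because $n-1\ge\max(j,r)$. Since $\psi_p$ is nontrivial on this group, $\Phi_L$ cannot vanish on a whole orbit. So this set is empty, and the trace is integral on the span $L^\#$ of $L^*$.

Finally let $j=0$. Only shallow lattices can contribute to $\Phi((\beta_1,0))$. Their duals are the $\beta'\cO$ with $l(\beta')=n$, and such a lattice contributes only if $\ord\beta_1'=\ord\beta_1$, that is, only if it equals $L$. Hence $c_1=\Phi((\beta_1,0))$, which vanishes because $\beta_1\notin\Z_p$. In the same way $c_2=0$, a contradiction.
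\end{proof}

The involution $\iota\Phi(x):=\Phi(\overline x)$ maps $W_p(L)$ onto $W_p(\overline L)$.

\begin{lemma}\label{lem:sign}
Let $L=\overline L$ be admissible.
\begin{enumerate}
\item If $\dim W_p(L)=2$, then $\iota$ interchanges the lines $\C\Phi_1$ and $\C\Phi_2$.
\item If $n=0$, then $\iota$ acts trivially on $W_p(L)$.
\item Let $\dim W_p(L)=1$, $n\ge1$, and $\beta\in L^*\cap\Sigma$. The $t\in\Z_p$ with $\ord\Nm(t-\overline\beta/\beta)\ge2n-1$ form a single class of units modulo $p^n$, and $\iota$ acts on $W_p(L)$ by $\psi_p(t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\varrho:=\overline\beta/\beta\in\cO_j^\times$. In type II we have $\iota\Phi_1=\psi_p(\varrho_1)\Phi_2$, which gives (1). In (2) the space is spanned by the characteristic function of $L^*$ or of $L^\#$.

In (3), the involution acts by $\Phi(\beta\varrho)/\Phi(\beta)$, where $\Phi$ spans $W_p(L)$. If $V$ is a field, this equals $\psi_p(d)$, where $\varrho\in d+\fa$. The ideal $\{x:\ord\Nm x\ge2n-1\}$ contains $\fa$ and meets $\Z_p$ in $p^n\Z_p$, so the condition on $t$ says that $t\equiv d\pmod{p^n}$. If $p$ splits, then $\varrho_1\equiv\varrho_2\pmod{p^n}$. This holds in type I because $n\le j$, and in the exceptional case because $\varrho_1\varrho_2=1$ and $p^n\mid8$. So $\iota$ acts by $\psi_p(\varrho_1)$, and the condition on $t$ says that $t\equiv\varrho_1\pmod{p^n}$.
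\end{proof}

\section{Maass-Jacobi Poincar\'e series}\label{sec:poincare}

In this section $\sigma$ is any multiplier of level $N$. For functions $\phi,\phi'$ which transform with $\sigma$ and have theta coefficients $H_r,H_r'$, put
\[
\langle\phi,\phi'\rangle:=\int_{\Gamma_0(N)\backslash\HH}v^{\frac12}\sum_{r\,(2m)}H_r\overline{H_r'}\ \frac{du\,dv}{v^2}.
\]
The integral is understood as a limit over domains from which shrinking horocyclic neighborhoods of the cusps have been removed.

Let $n,r\in\Z$ with $n_0:=\frac{r^2}{4m}-n>0$, and let $\mathcal M_s(y):=y^{-1/4}M_{-1/4,s-1/2}(y)$, where $M_{\cdot,\cdot}$ is the Whittaker function. The function
\[
\phi_s:=\frac2{\Gamma(2s)}\mathcal M_s(4\pi n_0v)\,e(-n_0u)\,\theta_{m,r}
\]
is an eigenfunction of $\Delta_{1/2}$ with eigenvalue $\lambda_s:=\frac1{16}-(s-\frac12)^2$. Since $y^{1/4}\mathcal M_s(y)\ll y^{\operatorname{Re}s}$ as $y\to0$, the series
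\[
P^{(n,r)}_{\sigma,m,s}:=\sum_{\gamma\in\langle T\rangle\backslash\Gamma_0(N)}\sigma(\gamma)\,\phi_s|\gamma
\]
converges absolutely for $\operatorname{Re}s>1$. For $\sigma=\rho_{N|h}$ it is the series of \cite[\S4]{BDR} in weight one, with the sum over $[\lambda,0]$ carried out.

It is continued to $s=3/4$ in \cite{BDR} for $(m,n,r)=(2,0,1)$ by means of Kloosterman sums, and the Rademacher sums of umbral moonshine are treated in \cite{DGO}. We use instead the standard method of the resolvent (see \cite{Fa}, and \cite{DIT} for weight $1/2$), with a cutoff as in \cite{CdV}. It applies in all cases, although it does not address the convergence of the series of Kloosterman sums at $s=3/4$.

\begin{theorem}\label{thm:poincare}
The series $P^{(n,r)}_{\sigma,m,s}$ extends holomorphically to a half-plane containing $s=\frac34$. Its value there lies in $\MJ_{\sigma,1,m}(N)$ and is orthogonal to $J_{\sigma,1,m}(N)$. Its principal part at $\infty$ is
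\begin{equation}\label{eq:pp}
2q^{-n_0}\left(\theta_{m,r}-\sigma(-I)\theta_{m,-r}\right),
\end{equation}
and its principal parts at the other cusps vanish.
\end{theorem}

\begin{proof}
Write $P_s$ and $J$ for the series and for $J_{\sigma,1,m}(N)$. We use the following results of Roelcke \cite{Ro} on unitary multiplier systems. The operator $\Delta_{1/2}$, defined on the smooth $\phi$ for which $\phi$ and $\Delta_{1/2}\phi$ are square integrable, is essentially self-adjoint and nonnegative, and its spectrum in $[0,\frac1{16})$ is discrete. A harmonic $\phi$ is square integrable if and only if it has expansions \eqref{eq:expansion} without principal parts. So the kernel is $J$, by Lemma \ref{lem:stokes}. On $J^\perp$ the resolvent $(\Delta_{1/2}-\lambda_s)^{-1}$ is therefore holomorphic for $\operatorname{Re}s>\frac34-\epsilon$, for some $\epsilon>0$.

Let $\rho(v)$ be smooth, equal to $0$ for $v\le2$ and to $1$ for $v\ge3$. Let $E_s$ be the Poincar\'e series formed from $\rho\phi_s$. This sum is locally finite, so it is holomorphic in $s$. The function $G_s:=(\Delta_{1/2}-\lambda_s)E_s$ has compact support modulo $\Gamma_0(N)$. The theta coefficients of elements of $J$ have no Fourier term $e(-n_0u)$. Unfolding and integrating over $u$ thus shows that $E_s$ and $G_s$ are orthogonal to $J$.

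For $\operatorname{Re}s>1$, the pointwise norm of $P_s-E_s$ is at most a constant times $\sum_{\operatorname{Im}\gamma\tau\le3}(\operatorname{Im}\gamma\tau)^{\operatorname{Re}s}$, which is bounded. As $(\Delta_{1/2}-\lambda_s)(P_s-E_s)=-G_s$, we get
\[
P_s=E_s-(\Delta_{1/2}-\lambda_s)^{-1}G_s.
\]
The right side provides the continuation, which by elliptic regularity is holomorphic in $s$ locally uniformly in $(\tau;z)$. It is orthogonal to $J$. At $s=\frac34$ it is harmonic and differs from $E_{3/4}$ by a square integrable function. Now $E_{3/4}$ vanishes near the cusps other than $\infty$, and equals $\phi_{3/4}+\sigma(-I)\phi_{3/4}|(-I)$ for $v\ge3$. Since
\[
\mathcal M_{3/4}(y)=\Gamma\left(\tfrac32\right)e^{\frac y2}\left(1-\pi^{-\frac12}\Gamma\left(\tfrac12,y\right)\right),
\]
the expansions of $P_{3/4}$ have the form \eqref{eq:expansion}, with the stated principal parts.
\end{proof}

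\section{Decomposition into theta series}\label{sec:theta}

We return to a congruence multiplier $\sigma$. For an imaginary quadratic field $K$, let $\cS(K)$ be the span of the characteristic functions of cosets of lattices in $K$. This is the restricted tensor product of the spaces $\cS(K\otimes\Q_p)$, so it carries an action of $\prod_p\Z_p^\times$, the involution $\iota$, and a Fourier transform. We normalize the latter so that, for an even lattice $L$, it sends the characteristic function of $x+L$ to the function $[L^\#:L]^{-1/2}e(-B(x,\cdot))$ on $L^\#$. For $\varphi\in\cS(K)$ put
\[
\Theta[\varphi](\tau;z):=\sum_{x\in K}\varphi(x)\,q^{Q_m(x)}\zeta^{\Tr x}.
\]
The classical transformation laws of theta series (see \cite[\S4.9]{Mi} and \cite[\S7]{EZ}) read
\begin{equation}\label{eq:laws}
\begin{gathered}
\Theta[\varphi]|T=\Theta[e(Q_m)\varphi],\qquad\Theta[\varphi]|S=-i\,\Theta[\widehat\varphi],\qquad
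\Theta[\varphi]|\gamma=\left(\tfrac Dd\right)\Theta[\varphi(d\,\cdot)],\\
\Theta[\varphi]|[1,0]=\Theta[\varphi(\cdot-m)],\qquad\Theta[\varphi]|[0,1]=\Theta[e(\Tr)\varphi].
\end{gathered}
\end{equation}
Here $d\in\prod_p\Z_p^\times$, and $\gamma\in\SL_2(\Z)$ is congruent to $A_d$ modulo a sufficiently divisible integer $M$, depending on $\varphi$. A superscript $+$ will denote vectors fixed by $\iota$. Let $W_K\subset\cS(K)$ be the restricted tensor product of the spaces $W_p$ of \S\ref{sec:local}. The next result is a form of Skoruppa's reduction \cite{Sk2}.

\begin{proposition}\label{prop:iso}
The map $\Phi\mapsto\Theta[\Phi]|S^{-1}$ induces an isomorphism $\bigoplus_KW_K^+\to J_{\sigma,1,m}(N)$, where $K$ runs over the imaginary quadratic fields.
\end{proposition}

\begin{proof}
We first note that $\Theta$ is injective on $\bigoplus_K\cS(K)^+$. Indeed, if $x\in K\setminus\Q$, then the coefficient of $q^{Q_m(x)}\zeta^{\Tr x}$ in $\sum_K\Theta[\varphi_K]$ is $2\varphi_K(x)$, and a periodic function which vanishes on $K\setminus\Q$ is zero.

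Next let $\phi\in J_{\sigma,1,m}(N)$. Its theta coefficients are holomorphic modular forms of weight $1/2$ on a congruence subgroup, with the theta multiplier. By the theorem of Serre and Stark \cite{SS}, every such form is a linear combination of series $\sum_{\lambda}q^{t\lambda^2}$, where $t\in\Q_{>0}$ and $\lambda$ runs over a residue class in $\Z$. The product of such a series with $\theta_{m,r}$ is $\Theta[\varphi]$, where $\varphi$ is the characteristic function of the set of numbers $r'/2+\lambda\sqrt{-mt}$ with $r'\equiv r\pmod{2m}$. Since $\Theta[\iota\varphi]=\Theta[\varphi]$, we obtain $\phi=\sum_K\Theta[\varphi_K]$ with $\varphi_K\in\cS(K)^+$.

It remains to decide when such a sum transforms with $\sigma$, since the condition at the cusps then follows from \eqref{eq:laws}. Let $M$ be a sufficiently divisible multiple of $Nh$. By \eqref{eq:iwahori} and the Chinese remainder theorem, $\Gamma_0(N)$ is generated by $T$, by $U^N=ST^{-N}S^{-1}$, and by the matrices congruent to some $A_d$ modulo $M$. The values of $\sigma$ on these are $1$, $e(\kappa/h)$, and $\chi(d)$. All operators in \eqref{eq:laws} commute with $\iota$. By injectivity, the sum transforms with $\sigma$ if and only if each $\varphi=\varphi_K$ and its transform $\Phi=\widehat\varphi$ satisfy the following conditions, listed with the generators that produce them:
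\begin{align*}
T:&\quad Q_m(\operatorname{supp}\varphi)\subset\Z,&
[1,0]:&\quad\Tr(\operatorname{supp}\Phi)\subset\Z,\\
U^N:&\quad NhQ_m(\operatorname{supp}\Phi)\subset\kappa+h\Z,&
[0,1]:&\quad\Tr(\operatorname{supp}\varphi)\subset\Z,\\
A_d:&\quad\Phi(dx)=\psi(d)\Phi(x).
\end{align*}
The condition for $[0,1]$ follows from those for $T$ and $[1,0]$, because $\varphi$ then has period $m$ and $Q_m(x+m)-Q_m(x)=\Tr x+m$. Each of the other four conditions can be tested one prime at a time, and together they say that $\Phi\in W_K$.
\end{proof}

Let $Q=[a,b,c]$ be a positive definite form satisfying (i), and put
\[
L_Q:=\Z e_1+\Z e_2\subset K=\Q(\sqrt\Delta),\qquad e_1:=\sqrt{ma},\quad e_2:=e_1\frac{b+\sqrt\Delta}{2a}.
\]
Then $Q_m(xe_1+ye_2)=Q(x,y)$, $m\in L_Q$, and $L_Q^\#=L_Q/\sqrt\Delta$. Write $L_{Q,p}:=L_Q\otimes\Z_p$.

\begin{theorem}\label{thm:basis}
The lattices $L_{Q,p}$ are all admissible if and only if $Q\in\cQ$. For $Q\in\cQ$, form the $w(Q)$ products $\Phi=\bigotimes_p\Phi_p$, where $\Phi_p$ is one of the basis functions of $W_p(L_{Q,p})$ given in \S\ref{sec:local}. The involution $\iota$ permutes the lines $\C\Phi$. Choose one $\Phi$ from each pair of lines that are interchanged, and add the $\Phi$ belonging to the forms with $\varepsilon(Q)=1$. The corresponding theta series $\Theta[\Phi]|S^{-1}$ are a basis of $J_{\sigma,1,m}(N)$, and \eqref{eq:dim} holds.
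\end{theorem}

\begin{proof}
Every even lattice $L\subset K$ which contains $m$ equals $L_Q$ for exactly one $Q$ satisfying (i). Indeed, $e_1$ must be the positive generator of $L\cap\Q$, so that $m/e_1\in\Z$ and $m/a=(m/e_1)^2$. The vector $e_2$ in the upper half-plane is then determined modulo $e_1$, and so $b$ is determined modulo $2a$.

The invariants of $L_{Q,p}$ are given by $k=\ord_pC$ and $j+k=\ord_pF$, and we have $n=\ord_pf$. Both types require $n\le j+k$, which is (iii). Assume this. If $k=0$, the type is I. If $k\ge1$ and $p\mid DF/f$, then type II is impossible, and the type is I exactly when $k=1$. If $k\ge1$ and $p\nmid DF/f$, then type I is impossible, and the type is II exactly when $p$ splits. This is (iv). The form $Q_m$ on $L_Q^\#$ is $Q/|\Delta|$, so the remaining requirement of admissibility, taken over all $p$, is (ii).

For $p\nmid mND$ the only admissible lattice is $\cO$, and $W_p$ is spanned by its characteristic function. A family of admissible lattices, one for each $p$, therefore comes from a unique lattice in $K$. Proposition \ref{prop:W} now gives
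\[
\bigoplus_KW_K=\bigoplus_{Q\in\cQ}W(Q),\qquad W(Q):=\bigotimes_pW_p(L_{Q,p}),
\]
and $\dim W(Q)=w(Q)$ by Lemma \ref{lem:WL}. The products $\Phi$ are a basis of this sum, and by their definition $\iota$ permutes the lines that they span.

Conjugating $L_Q$ replaces $b$ by $-b$ modulo $2a$. By Lemma \ref{lem:sign}(1), a line is thus fixed exactly when $b\in\{0,a\}$ and $w(Q)=1$. Consider such a $Q$. If $(x,y)$ is as in (ii), then $Q(x,y)/C$ is prime to $h$. Since $Q/C$ is primitive, we can change $(x,y)$ modulo $h$ so as to make this number prime to $f$ as well. Put $\xi:=xe_1+ye_2$ and $\beta:=\xi/\sqrt\Delta$. Then $\beta\in L_{Q,p}^*\cap\Sigma$ for all $p\mid f$. We have $\overline\beta/\beta=-\overline\xi/\xi$ and $\overline\xi=(x+\frac bay)e_1-ye_2$. Hence the left side of \eqref{eq:t} equals
\[
C^{-1}Q_m\left(t\xi+\overline\xi\right)=C^{-1}Q(x,y)\,\Nm\left(t-\overline\beta/\beta\right).
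\]
By Lemma \ref{lem:sign}, the congruences \eqref{eq:t} are solvable and $\iota$ acts on $W(Q)$ by $\prod_{p\mid f}\psi_p(t)=\psi(t)$. So $\varepsilon(Q)$ is a well-defined sign. Moreover $\iota$ has trace $\sum_Q\varepsilon(Q)$ on a space of dimension $\sum_Qw(Q)$. The theorem follows from Proposition \ref{prop:iso}, since $\Theta[\Phi+\iota\Phi]=2\Theta[\Phi]$.
\end{proof}

\section{Characterization by principal parts}\label{sec:proofs}

We can now prove the results stated in the introduction.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The first assertion is Lemma \ref{lem:stokes}, and \eqref{eq:dim} is part of Theorem \ref{thm:basis}. Each summand in \eqref{eq:dim} is nonnegative, and it vanishes exactly when $\varepsilon(Q)=-1$.
\end{proof}

The inner product is positive definite on $J_{\sigma,1,m}(N)$. So Theorem \ref{thm:poincare} yields a characterization which holds whether or not this space vanishes.

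\begin{corollary}\label{cor:poincare}
Let $\sigma$ be a congruence multiplier of level $N$, and let $r^2>4mn$. Then $P^{(n,r)}_{\sigma,m,3/4}$ is the unique element of $\MJ_{\sigma,1,m}(N)$ which has principal part \eqref{eq:pp} at $\infty$, has principal part zero at the other cusps, and is orthogonal to the theta series of Theorem \ref{thm:basis}.
\end{corollary}

\begin{proof}[Proof of \eqref{eq:example}]
Here $D=-p$ and $f=p$. We have $Q=C[a_0,b_0,c_0]$, where $C\in\{1,p\}$ and $[a_0,b_0,c_0]$ is primitive of discriminant $-p^{2j+1}$ with $0\le j<k$.

If $C=1$, then $j\ge1$, $a=p^{2i}$ with $0\le i\le j$, and $b$ is odd and exactly divisible by $p^i$. This gives $p^j$ forms. The only one with $a\mid b$ has $a=1$, and $(x,y,t)=(1,0,-1)$ shows that its sign is $-1$.

If $C=p$, then $a_0$ is an odd power of $p$. Primitivity forces $a_0=p^{2j+1}$, and $b_0$ is an odd multiple of $p^{j+1}$. This again gives $p^j$ forms. One of them has $b=a$, and $(x,y,t)=(-1,2,1)$ shows that its sign is $+1$. So the dimension is $\sum_{j=0}^{k-1}\big(\frac{p^j-1}2+\frac{p^j+1}2\big)$.
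\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
The series $P^{(0,1)}_{\sigma,2,3/4}$ has the required principal parts, so we only have to evaluate \eqref{eq:dim}. We have $a=2$ and $C\mid2$. Since $\chi(-1)=\sigma(-I)=1$, the character $\psi$ is odd, and so $F\ge f\ge3$.

First let $b=\pm1$. Then $C=1$, and $\ell:=|\Delta|=8c-1$ is an arbitrary positive integer congruent to $7$ modulo $8$. Condition (ii) requires $Nh/\ell$ to be an integer prime to $h$, so $h\in\{1,3\}$. If $h=3$ then $3\mid\ell$, and $8Q(x,y)=(4x+by)^2+\ell y^2$ shows that the values of $Q$ prime to $3$ are congruent to $-1$. Thus (ii) is equivalent to
\begin{equation}\label{eq:ell}
\ell\mid Nh,\qquad Nh/\ell\equiv-\kappa\pmod h.
\end{equation}
Each $\ell$ which satisfies \eqref{eq:ell} and (iii) contributes $1$ to the dimension.

Next let $b\in\{0,2\}$, and suppose that $L_{Q,p}$ has type I for all $p$. If $C=1$, then $c$ is odd and $\Delta\in\{-8c,4-8c\}$, so $F$ and $f$ are odd. Hence $Q(1,0)/C$ is prime to $f$ whether $C=1$ or $C=2$. So $\beta=e_1/\sqrt\Delta$ lies in $L_{Q,p}^*$ for all $p\mid f$. Since $\overline\beta=-\beta$, the involution $\iota$ acts on $W(Q)$ by $\psi(-1)=-1$, and $Q$ contributes nothing.

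For (1) we have $\chi=1$ and $\kappa=-1$. Type II does not occur, and (iii) says that $D\mid F$, that is, that $\ell=|D|F^2$ is powerful. This proves the formula. The smallest such $\ell$ is $7^3$. If $h=3$ then $9\mid\ell$, so $3N\ge\ell\ge9\cdot7^3$. The remaining claims of (1) follow.

For (2), let $N\le27$. If $b=\pm1$, then $\ell=|D|F^2\le81$ with $|D|\equiv7\pmod8$ and $F\ge3$. So $\ell=63$ and $\psi=\left(\frac{-3}\cdot\right)$, and \eqref{eq:ell} gives $(N,h,\kappa)=(21,3,-1)$.

The only other forms that can contribute have type II at $p=2$. Then $C=2$, $D\equiv1\pmod8$, and $4\mid f$. By (ii), $|D|F^2/2$ divides $Nh$, and every prime factor of $h$ divides $N$. Hence $2D\mid N$, which forces $N=14$, $h=4$, $Q=[2,0,14]$, and $\psi=\left(\frac{-4}\cdot\right)$. This multiplier is exceptional, so $w(Q)=1$. The form in (ii) is $x^2+7y^2$. For $\kappa=1$ we take $(x,y,t)=(1,0,-1)$ and find $\varepsilon(Q)=-1$. For $\kappa=-1$ we take $(x,y,t)=(0,1,1)$ and find $\varepsilon(Q)=1$.

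Thus $J_{\sigma,1,2}(N)$ has dimension one in the two listed cases, and vanishes otherwise. The two products in the statement are nonzero holomorphic Jacobi forms of weight one and index two, of levels $14$ and $21$. They are odd in $z$ and have congruence multipliers, so they span these two spaces.
\end{proof}

We finish by determining what remains of Theorem \ref{thm:two} without the congruence hypothesis.

\begin{proposition}\label{prop:noncong}
The space $J_{\sigma,1,2}(N)$ vanishes for every multiplier $\sigma$ of level $N$ with $\sigma(-I)=1$ if and only if $N\le11$ or $N\in\{13,17,19\}$.
\end{proposition}

\begin{proof}
These are the levels for which $R:=[\SL_2(\Z):\Gamma_0(N)]$ is less than $21$. An element of $J_{\sigma,1,2}(N)$ is odd in $z$, so it equals $G\vartheta$, where $G$ is a holomorphic modular form of weight $1/2$ on $\Gamma_0(N)$ whose exponents at $\infty$ lie in $\frac78+\Z$. If $G\ne0$, the valence formula gives $\frac78\le\frac R{24}$.

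Conversely let $R\ge21$. With $\mu$ and $\varphi$ now denoting the functions of M\"obius and Euler, put
\[
G_0(\tau):=\prod_{d\mid N}\eta(N\tau/d)^{\frac{\mu(d)N}{d\varphi(N)}}.
\]
This product has weight $1/2$. Its order at a cusp with denominator $c\mid N$ is proportional to $\sum_{d\mid N}\mu(d)(c,N/d)^2$, which is zero for $c\ne N$. So its order at $\infty$ is $R/24$. For $x:=20/(R-1)\in(0,1]$, the function $G:=G_0^x\eta^{1-x}$ is holomorphic at all cusps and has order $7/8$ at $\infty$. Then $G\vartheta$ is a nonzero element of $J_{\sigma,1,2}(N)$ for a character $\sigma$ with $\sigma(T)=\sigma(-I)=1$. This character has finite order, because the exponents in $G$ are rational.
\end{proof}

\end{document}
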